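\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cLog}{\mathcal{L}\mathrm{og}}
\newcommand{\sLog}{\mathscr{L}\mathrm{og}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\pol}{\mathrm{pol}}
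\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Elliptic polylogarithm and tiny integrals]{The $p$-adic elliptic polylogarithm for CM elliptic curves as an average of tiny integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bannai, Kobayashi and Tsuji which describes the $p$-adic polylogarithm sheaf of a CM elliptic curve and expresses its specializations to torsion points by $p$-adic Eisenstein-Kronecker numbers. The proof rests on a closed formula for the Frobenius structure. Its value at a point $P$ is an average, over the $\frp$-torsion points $t$, of integrals of the Kronecker theta function from $P$ to $P+t$. These integrals never leave a residue disc. Ordinary and supersingular primes are treated alike.
\end{abstract}
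\maketitle

\setcounter{tocdepth}{1}
\setcounter{section}{-1}

\section{Introduction}

\subsection{Introduction}

The elliptic polylogarithm of Beilinson and Levin \cite{BL} is an extension of sheaves on a punctured elliptic curve, determined by its residue at the puncture. For a curve with complex multiplication, Bannai, Kobayashi and Tsuji \cite{BKT} described its $p$-adic realization by a system of overconvergent functions $D^{(p)}_{m,n}$. They deduced that it specializes at torsion points to $p$-adic Eisenstein-Kronecker numbers. Our aim is to give a simpler proof of both statements, under the same hypotheses.

The difficulty is that the $D^{(p)}_{m,n}$ are defined by a global condition, namely as the overconvergent solution of a system of differential equations, whereas the Eisenstein-Kronecker numbers are defined on one residue disc. In \cite[\S3]{BKT}, the solution is built by induction on $m+n$. Each step meets an obstruction in rigid cohomology, which is removed by carrying a distribution relation through the induction. A second induction then matches the result with a separately constructed local solution.

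For ordinary primes, a one-variable case was treated earlier by Bannai \cite{Ba2}, and Bannai and Kings \cite{BKi} computed the specializations on the modular curve. Sprang \cite{Sp} carried the strategy of \cite{BKT} over to the ordinary locus by means of the Poincar\'e bundle. He obtains the global solution from the existence of the syntomic class, and then identifies it near torsion sections. Bannai, Furusho and Kobayashi \cite{BFK} construct related functions by iterated Coleman integration, again fixing the constants by a distribution relation.

We instead write the solution down. The generating series of the $D^{(p)}_{m,n}$ is
\begin{equation}\label{eq: D}
	D(P)=\frac1q\sum_{t\in E[\frp]}\int_P^{P+t}\exp\left(\int_P^Q\nu\right)\Xi(Q,Y)\,\omega(Q).
\end{equation}
Here $q$ is the order of $E[\frp]$, $\nu$ is the connection form of the logarithm sheaf, and $\Xi$ is the algebraic form of the Kronecker theta function. The points $P$ and $P+t$ have the same reduction, so these are \emph{tiny integrals}, computed by integrating power series term by term. The formula is overconvergent because $E[\frp]$ lies in a disc of radius less than one. It solves the differential equations by the fundamental theorem of calculus and one theta identity. At a torsion point it gives the Eisenstein-Kronecker numbers by orthogonality of characters. Thus there is no obstruction to compute, no constant of integration to determine, and no local solution to be matched with a global one. We also need no computation of the first cohomology of the logarithm sheaf, and no localization sequence in rigid cohomology.

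\tableofcontents

\subsection{Overview}\label{ss: overview}

Let $\bK$ be an imaginary quadratic field of class number one. Let $E\colon y^2=4x^3-g_2x-g_3$, with $g_2,g_3\in\cO_{\bK}$, have complex multiplication by $\cO_{\bK}$ and good reduction above a prime $p\ge5$ unramified in $\bK$. Let $\Gamma$ be the period lattice of $\omega=dx/y$. Fix $\frp\mid p$ and embeddings of $\ol\bbQ$ into $\bbC$ and $\bbC_p$, the latter inducing $\frp$. Let $\pi$ be the value at $\frp$ of the Gr\"ossencharacter of $E$, and put $q=\pi\opi=N(\frp)$.

By the theory of complex multiplication \cite[Ch.~II]{dS}, $\pi$ generates $\frp$, the endomorphism $[\pi]$ reduces to the $q$-th power Frobenius, and the formal group $\wh E$ is a Lubin-Tate group over the ring of integers $\cO_\frp$ of $\bK_\frp$. We identify $\wh E$ with the residue disc of $0$, and with the open unit disc through the parameter $s=-2x/y$. It contains $E[\frp]$. Its logarithm $\lambda$ satisfies $d\lambda=\omega$ and vanishes on $E[\frp]$. Sums of points always refer to the group law.

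Let $K$ be a finite unramified extension of $\bK_\frp$, with $q$-th power Frobenius $\sigma$, and put $\phi=[\pi]\otimes\sigma$. Let $U=E\setminus[0]$, let $R$ be the coordinate ring of $U_K$, and let $R^\dagger$ be the corresponding $K$-algebra of overconvergent functions \cite{MW}. From rigid cohomology we use only that $d$ has kernel $K$ on $R^\dagger$, and that $H^1_\dR(E_K)$ injects into $R^\dagger\omega/dR^\dagger$ (see \cite{BC}).

In \S1 we construct the logarithm and polylogarithm sheaves as bundles with connection. We use power series in the basis $X,Y$ of $\sH=H^1_\dR(E_K)^\vee$ dual to a basis $\uo,\uo^*$. In \S2 we recall the numbers $e^{(p)}_{a,b}(z_0)$ and the period $\Omega_\frp$, and express the former by tiny integrals. In \S3 we study \eqref{eq: D}. In \S4 we obtain the description of the $p$-adic polylogarithm sheaf (Theorem~\ref{thm: sheaf}) and the following formula for its class $\pol$.

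\begin{theorem}[=Theorem \ref{thm: main}]
Let $z_0\in E(K)$ be a non-zero torsion point whose annihilator in $\cO_{\bK}$ is prime to $\frp$. Then $i_{z_0}^*\pol$, viewed in $(\sH^\vee\otimes K[[X,Y]])/(\uo\otimes K[[Y]])$, is equal to
\[
	-(\uo\otimes X+\uo^*\otimes Y)\sum_{m,b\ge1}(-1)^m\frac{e^{(p)}_{-m,b}(z_0)}{\Omega_\frp^{\,b-m-1}}X^{m-1}Y^{b-1}.
\]
\end{theorem}

These two results are Theorems 4.15 and 4.23 of \cite{BKT}, except that we restore a sign dropped in the latter (Remark~\ref{rem: sign}). We follow the numbering of the version of \cite{BKT} dated September 22, 2008. No result of that paper is assumed.

\subsection{Acknowledgment}

The function $\Xi$, the formulas for the sheaves, and the arguments for Lemmas \ref{lem: vanish}(ii) and \ref{lem: c} come from \cite{BKT}; we have only rewritten them with generating series. A similar form of the connection appears in \cite{LR}, and the distribution relation is a case of \cite[Proposition 1.16]{BK}. Tiny integrals are the elementary part of Coleman's theory \cite{Co2}. Formula \eqref{eq: D}, which we have not seen elsewhere, has two models. One is Coleman's expression \cite{Co1} of the modified classical polylogarithm as a moment of Koblitz's measure \cite{Ko}, in which the base point may vary. The other is the homotopy between two lifts of a morphism in \cite{MW}, the lifts here being the identity and translation by $t$.

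\section{de Rham realization of the elliptic polylogarithm}

\subsection{Kronecker theta function}

We begin with the three properties of the theta function that will be needed. Let $A$ be the area of $\bbC/\Gamma$ divided by $3.14159\ldots$, let $\sigma_\Gamma$ be the Weierstrass sigma function, and let $e_2^*=\lim_{\epsilon\to0^+}\sum_{\gamma\in\Gamma\setminus\{0\}}\gamma^{-2}|\gamma|^{-\epsilon}$. Damerell's theorem (see \cite{BK}) gives $e_2^*\in\bK$. So the odd function $\theta(z)=\exp(-e_2^*z^2/2)\sigma_\Gamma(z)$ has Taylor series in $z+z^3\bK[[z]]$. Put
\[
	F_1(z)=\frac{\theta'(z)}{\theta(z)},\qquad \Theta(z,w)=\frac{\theta(z+w)}{\theta(z)\theta(w)},\qquad \omega^*=dF_1=-(x+e_2^*)\omega.
\]
The classical formula $\theta(z+\gamma)=\pm\exp(\ol\gamma(z+\gamma/2)/A)\theta(z)$ for $\gamma\in\Gamma$ gives
\begin{equation}\label{eq: transform}
	F_1(z+\gamma)=F_1(z)+\ol\gamma/A,\qquad \Theta(z+\gamma,w)=e^{\ol\gamma w/A}\Theta(z,w).
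\end{equation}
The following functions are therefore $\Gamma$-periodic in $z$:
\[
	f(z)=F_1(z)-\opi^{-1}F_1(\pi z),\qquad \Xi(z,w)=e^{-F_1(z)w}\Theta(z,w)=\sum_{n\ge0}L_n(z)w^{n-1}.
\]
Our $f$ is the $F_1^{(p)}$ of \cite{BKT}. We write $\Xi$ for the formal series $\sum L_nY^{n-1}$, and $\tau_t$ for translation by $t$. We also put $u=1/s$. The function $u-F_1$ is odd and has no pole at $0$, so it vanishes there.

\begin{lemma}\label{lem: theta}
\begin{enumerate}
\item[(i)] The $L_n$ and $f$ are rational functions on $E$ over $\bK$. The $L_n$ are regular on $U$, and $f$ is regular outside $E[\frp]$.
\item[(ii)] The series $e^{uY}\Xi-Y^{-1}-u$ is a power series in $Y$ with coefficients regular at $0$. In particular $L_0=1$.
\item[(iii)] We have $\sum_{t\in E[\frp]}\tau_t^*(e^{fY}\Xi)=\pi\,\Xi(\pi z,Y/\opi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These are elliptic functions whose Laurent series, like those of $x$ and $y$, lie in $\bK((z))$. Hence they are fixed by $\mathrm{Aut}(\bbC/\bK)$. Their poles come from the zeros of $\theta(z)$, and for $f$ also from those of $\theta(\pi z)$.

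(ii) Near the origin, $zw\Theta(z,w)/(z+w)$ is holomorphic and equal to $1$ on both axes. Hence $\Theta-z^{-1}-w^{-1}$ is holomorphic there. Now $e^{uw}\Xi(z,w)=e^{(u-F_1)w}\Theta(z,w)$, and the last exponential is congruent to $1$ modulo $zw$.

(iii) Fix $w\notin\Gamma$. We claim that
\[
	\sum_{t\in\pi^{-1}\Gamma/\Gamma}e^{-\ol tw/A}\Theta(z+t,w)=\pi\,\Theta(\pi z,w/\opi).
\]
By \eqref{eq: transform}, translation by $\gamma\in\pi^{-1}\Gamma$ multiplies both sides by $e^{\ol\gamma w/A}$. Modulo $\pi^{-1}\Gamma$, each side has only a simple pole at $0$, of residue $1$, and the right side has only one zero. The quotient is thus an elliptic function with at most one simple pole. So it is constant, and equal to $1$. Multiplying the claim by $\exp(-F_1(\pi z)w/\opi)$ and using $F_1(\pi z+\pi t)=F_1(\pi z)+\opi\,\ol t/A$ gives (iii).
\end{proof}

\subsection{The Logarithm sheaf}\label{ss: log}

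Let $\uo,\uo^*\in H^1_\dR(E_K)$ be the classes of $\omega,\omega^*$, and let $X,Y$ be the dual basis of $\sH$. Put
\[
	\Lambda_N=K[X,Y]/(X,Y)^{N+1}=\prod_{j=0}^N\Sym^j\sH,\qquad \nu=X\omega+Y\omega^*.
\]
Formulas in power series in $X,Y$ are read \emph{at level $N$} by reducing them modulo $(X,Y)^{N+1}$. Since $df=\omega^*-\opi^{-1}[\pi]^*\omega^*$, we have
\begin{equation}\label{eq: nu}
	\nu=Y\,df+[\pi]^*\bigl(\pi^{-1}X\omega+\opi^{-1}Y\omega^*\bigr).
\end{equation}

\begin{definition}
Let $\cLog^N$ be the vector bundle on $E_K$ which is $\cO\otimes\Lambda_N$ on $U_K$ and has stalk $e^{-uY}(\cO_{E,0}\otimes\Lambda_N)$ at $0$. We give it the connection $\nabla=d+\nu$, and we identify its fiber at $0$ with $\Lambda_N$ by $g\mapsto(e^{uY}g)(0)$.
\end{definition}

The connection has no pole at $0$, because
\begin{equation}\label{eq: gauge}
	e^{uY}\circ\nabla\circ e^{-uY}=d+X\omega+Y(\omega^*-du).
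\end{equation}
Write $\underline e$ for the section $1$ of $\cLog^1$ on $U_K$. As $\nabla\underline e=\nu$, the bundle $\cLog^1$ is an extension of $\cO$ by $\cO\otimes\sH$ whose class in $H^1_\dR(E_K)\otimes\sH=\mathrm{End}(\sH)$ is the identity. We identify $\Sym^N\cLog^1$ with $\cLog^N$ by $\underline e^{\,a}X^mY^n/a!\mapsto X^mY^n$, where $a+m+n=N$. This respects the connections, and turns a substitution $\underline e\mapsto\underline e+h$ into multiplication by $e^h$. Thus $X^mY^n$ is the element $\uo^{m,n}$ of \cite{BKT}.

The next lemma will be used only to prove uniqueness statements.

\begin{lemma}\label{lem: vanish}
Let $N\ge1$, and let $g$ be either \textup{(i)} a section of $\cLog^N$ on all of $E_K$, or \textup{(ii)} a horizontal element of $R^\dagger\otimes\Lambda_N$. Then $g$ vanishes at level $N-1$.
\end{lemma}

\begin{proof}
Otherwise, write $g=g_j+g_{j+1}+\cdots$ in homogeneous parts, with $g_j\ne0$ and $j<N$. In both cases $g_j$ has constant coefficients. In case (i), $g_{j+1}+uYg_j$ is regular at $0$. So some coefficient of $g_{j+1}$ is a function on $E$ with just one simple pole, which is impossible. In case (ii), $dg_{j+1}=-g_j\nu$. This contradicts the linear independence of $\omega$ and $\omega^*$ modulo $dR^\dagger$.
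\end{proof}

\subsection{The Polylogarithm sheaf}

Consider an extension of $\cO\otimes\sH$ by $\cLog^N$ on $E_K$ whose connection has a logarithmic pole at $0$. The residue of the connection induces a linear map $\sH\to\Lambda_N$, which we call the \emph{residue} of the extension.

On $U_K$, let $\cP^N=\cO e_X\oplus\cO e_Y\oplus\cLog^N$, where $e_X,e_Y$ lift $X,Y\in\sH$ and
\begin{equation}\label{eq: connection}
	\nabla e_X=X\Xi\,\omega-\nabla(Y^{-1})=X(\Xi-Y^{-1})\omega-\omega^*,\qquad \nabla e_Y=Y\Xi\,\omega.
\end{equation}
Extend $\cP^N$ to $E_K$ by using, at $0$, the lifts $e_X^0=e_X+(1-e^{-uY})/Y$ and $e_Y$.

\begin{proposition}\label{pro: residue}
The connection on $\cP^N$ has a logarithmic pole at $0$, and its residue is the natural map $\sH\to\Lambda_N$.
\end{proposition}

\begin{proof}
We have $\nabla e_X^0=X\Xi\,\omega-\nabla(e^{-uY}/Y)$. So by \eqref{eq: gauge},
\[
	e^{uY}\nabla e_X^0=X(e^{uY}\Xi-Y^{-1})\omega-(\omega^*-du),\qquad e^{uY}\nabla e_Y=Ye^{uY}\Xi\,\omega.
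\]
By Lemma \ref{lem: theta}(ii), these are $Xu\omega$ and $Yu\omega$ up to forms regular at $0$.
\end{proof}

\section{$p$-adic Eisenstein-Kronecker numbers}

In this section we recall the definition of these numbers and rewrite it with tiny integrals. An analytic differential $\eta$ on a residue disc has an analytic primitive $G$ there, and we put $\int_P^Q\eta=G(Q)-G(P)$. From now on, $z_0\in E(K)$ is a non-zero torsion point whose annihilator is prime to $\frp$.

\subsection{Definition of the numbers}

Elements of $\cO_{\bK}$ prime to $\frp$ act invertibly on $\wh E$. Hence reduction is injective on the torsion points of order prime to $\frp$. It follows that $z_0\notin\wh E$ and that $\sigma(z_0)=\pi z_0$. Let $c(z)=F_1(z)-\ol z/A$, which is $\Gamma$-periodic by \eqref{eq: transform}.

\begin{lemma}\label{lem: c}
The number $c_0=c(z_0)$ lies in $\bK(z_0)\subset K$, and $c_0-\opi^{-1}\sigma(c_0)=f(z_0)$.
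\end{lemma}

\begin{proof}
We have $c(z)-\opi^{-1}c(\pi z)=f(z)$. Choose $n\ge1$ with $\pi^nz_0=z_0$. Summing over the orbit gives $(1-\opi^{-n})c(z_0)=\sum_{k=0}^{n-1}\opi^{-k}f(\pi^kz_0)$. As $f$ is defined over $\bK$, this shows that $c_0\in\bK(z_0)$ and $\sigma(c_0)=c(\pi z_0)$.
\end{proof}

Define $F_{z_0,b}(z)$ by $e^{-\ol z_0w/A}\Theta(z_0+z,w)=\sum_{b\ge0}F_{z_0,b}(z)w^{b-1}$. Its Taylor coefficients are classical Eisenstein-Kronecker numbers up to normalization \cite[Theorem 1.17]{BK}, although we will not need this. Let $\wh F_{z_0,b}(s)$ be its Taylor series composed with $z=\lambda(s)$. By the definition of $\Xi$,
\begin{equation}\label{eq: F hat}
	\sum_{b\ge0}\wh F_{z_0,b}(s)Y^{b-1}=e^{c_0Y}\exp\left(Y\int_{z_0}^{z_0+s}\omega^*\right)\Xi(z_0+s,Y).
\end{equation}
So $\wh F_{z_0,b}$ has coefficients in $\bK(z_0)$. It converges on $\wh E$, since $\omega^*$ and the $L_n$ have no pole in the residue disc of $z_0$.

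We use the Fourier theory of Amice and Schneider-Teitelbaum in the following form \cite[Theorem 2.3, Proposition 3.1, Theorem 3.6 and \S4]{ST}. Fix $\Omega_\frp\in\bbC_p^\times$ such that $\exp(\lambda/\Omega_\frp)$ generates the $\cO_\frp$-module $\mathrm{Hom}_{\cO_{\bbC_p}}(\wh E,\wh{\mathbb G}_m)$. For $\xi\in\cO_\frp$, let $\kappa_s(\xi)$ be the value of this power series at $[\xi]s$. Then $s\mapsto\kappa_s$ is an isomorphism from $\wh E$ to the group of locally $\bK_\frp$-analytic characters of $\cO_\frp$. For each analytic function $g$ on $\wh E$, there is a unique locally $\bK_\frp$-analytic distribution $\mu_g$ on $\cO_\frp$ with $g(s)=\int\kappa_s\,d\mu_g$. If $dg=(\partial g)\omega$, then $\mu_{\partial g}=(\xi/\Omega_\frp)\mu_g$.

\begin{definition}[\cite{BKT}]
For integers $a$ and $b$ with $b\ge0$, let $\mu_{z_0,b}$ be the distribution attached to $\wh F_{z_0,b}$. The \emph{$p$-adic Eisenstein-Kronecker number} is
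\[
	e^{(p)}_{a,b}(z_0)=\Omega_\frp^{b-1}\int_{\cO_\frp^\times}\xi^a\,d\mu_{z_0,b}(\xi).
\]
\end{definition}

\subsection{Negative moments as tiny integrals}

The negative moments of any distribution can be read off from the values of primitives at the $\frp$-torsion points.

\begin{lemma}\label{lem: moments}
For every analytic function $g$ on $\wh E$, we have in $\bbC_p[[X]]$
\[
	\frac1q\sum_{t\in E[\frp]}\int_0^te^{X\lambda}g\,\omega=\sum_{m\ge1}X^{m-1}(-\Omega_\frp)^m\int_{\cO_\frp^\times}\xi^{-m}\,d\mu_g(\xi).
\]
\end{lemma}

\begin{proof}
Put $g_0=g$, choose any analytic $g_m$ with $\partial g_m=-g_{m-1}$, and let $H=\sum_{m\ge1}g_mX^{m-1}$. Then $-e^{X\lambda}H$ is a primitive of $e^{X\lambda}g\,\omega$. Since $\lambda(t)=0$, the left side equals $H(0)-q^{-1}\sum_tH(t)$.

The $\kappa_t$ are the $q$ characters of $\cO_\frp/\frp$, so $1-q^{-1}\sum_t\kappa_t$ is the characteristic function of $\cO_\frp^\times$. The coefficient of $X^{m-1}$ on the left is therefore $\mu_{g_m}(\cO_\frp^\times)$. The lemma follows from $\mu_g=(-\xi/\Omega_\frp)^m\mu_{g_m}$.
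\end{proof}

\section{$p$-adic elliptic polylogarithm functions}

This section contains the main step. We show that \eqref{eq: D} solves the differential equations of \cite{BKT}, and then evaluate it at $z_0$.

\subsection{The closed formula}

Define rational functions $L_n^{(p)}$, regular outside $E[\frp]$, by
\[
	\Xi^{(p)}=\Xi-\opi^{-1}e^{-fY}\Xi(\pi z,Y/\opi)=\sum_{n\ge1}L^{(p)}_nY^{n-1}.
\]

\begin{theorem}\label{thm: functions}
Formula \eqref{eq: D}, for $P\in E(\bbC_p)\setminus\wh E$, defines an element $D$ of $R^\dagger[[X,Y]]$. It is the only element of this ring which satisfies
\begin{equation}\label{eq: ODE}
	\nabla D=-\Xi^{(p)}\omega.
\end{equation}
\end{theorem}

Write $D=\sum_{m,n\ge1}D^{(p)}_{m,n}X^{m-1}Y^{n-1}$, and put $D^{(p)}_{0,n}=L^{(p)}_n$ and $D^{(p)}_{m,0}=0$. Then \eqref{eq: ODE} is the system
\[
	dD^{(p)}_{m,n}=-D^{(p)}_{m-1,n}\,\omega-D^{(p)}_{m,n-1}\,\omega^*\qquad(m,n\ge1).
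\]
So the $D^{(p)}_{m,n}$ are the \emph{$p$-adic elliptic polylogarithm functions} of \cite[Theorem 3.3]{BKT}.

\begin{proof}
We first prove overconvergence. Substituting $Q=P+s$ in \eqref{eq: D} gives
\begin{equation}\label{eq: D two}
	D(P)=\frac1q\sum_{t\in E[\frp]}\int_0^t e^{X\lambda(s)}\exp\left(Y\int_P^{P+s}\omega^*\right)\Xi(P+s,Y)\,d\lambda(s).
\end{equation}
The coefficient of $Y^{-1}$ is $q^{-1}\sum_t\int_0^te^{X\lambda}d\lambda$, which vanishes since $\lambda(t)=0$.

Choose $\rho\in p^{\bbQ}$ with $\rho<1$ such that the disc $B=\{|s|<\rho\}\subset\wh E$ contains $E[\frp]$. The complement $V$ of $B$ in $E_K^{\mathrm{an}}$ is an affinoid, and $\cO(V)\subset R^\dagger$ because $\rho<1$. As $B$ is a subgroup, $P+s\ne0$ for $(P,s)\in V\times B$. Thus $g(P+s)$ is analytic on $V\times B$ for every $g\in R$.

The analytic functions on $V\times B$ are the series $\sum a_ns^n$ with $a_n\in\cO(V)$ and $\|a_n\|r^n\to0$ for all $r<\rho$. This ring contains $\lambda$ and $\lambda'$. It is stable under termwise integration in $s$, since $|1/n|\le n$. It therefore contains $\int_P^{P+s}\omega^*$, hence each $(X,Y)$-coefficient of the integrand of \eqref{eq: D two}, and hence the primitive $\sum_{n\ge1}a_ns^n$ of that coefficient. The corresponding coefficient of $D$ is $q^{-1}\sum_na_n\sum_ts(t)^n$. The power sums $\sum_ts(t)^n$ lie in $K$ and $\max_t|s(t)|<\rho$, so this series converges in $\cO(V)$.

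We next prove \eqref{eq: ODE}. This may be checked on each residue disc $W\ne\wh E$. The map $[\pi]$ sends $W$ into a residue disc other than $\wh E$. So for $\eta=\omega$ or $\omega^*$ and $P\in W$, we have $\int_P^{P+t}[\pi]^*\eta=\int_{\pi P}^{\pi P}\eta=0$. By \eqref{eq: nu},
\begin{equation}\label{eq: period}
	\int_P^{P+t}\nu=\bigl(f(P+t)-f(P)\bigr)Y.
\end{equation}
Fix $P_0\in W$, put $\varepsilon(P)=\exp(\int_{P_0}^P\nu)$, and let $G$ be a primitive of $\varepsilon\,\Xi\,\omega$ on $W$. Then $\nabla=\varepsilon^{-1}\circ d\circ\varepsilon$, and \eqref{eq: D} says that $\varepsilon D=q^{-1}\sum_t\tau_t^*G-G$. Differentiating and using \eqref{eq: period}, we obtain
\[
	\nabla D=\Bigl(\frac1q\sum_t\frac{\tau_t^*\varepsilon}{\varepsilon}\,\tau_t^*\Xi-\Xi\Bigr)\omega
	=\Bigl(\frac{e^{-fY}}q\sum_t\tau_t^*(e^{fY}\Xi)-\Xi\Bigr)\omega.
\]
By Lemma \ref{lem: theta}(iii), this is $-\Xi^{(p)}\omega$.

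Finally, the difference of two solutions is horizontal, so it vanishes at every level by Lemma \ref{lem: vanish}(ii).
\end{proof}

\begin{remark}
The proof gives a domain of convergence independent of $m$ and $n$. Every $D^{(p)}_{m,n}$ is analytic outside the smallest closed disc containing $E[\frp]$.
\end{remark}

\subsection{Values at torsion points}

The relation with \S2 is now obtained by substitution.

\begin{corollary}\label{cor: value}
We have
\[
	e^{c_0Y}D(z_0)=\sum_{m,b\ge1}(-1)^m\frac{e^{(p)}_{-m,b}(z_0)}{\Omega_\frp^{\,b-m-1}}X^{m-1}Y^{b-1}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq: D two} and \eqref{eq: F hat}, the coefficient of $Y^{b-1}$ on the left is $q^{-1}\sum_t\int_0^te^{X\lambda}\wh F_{z_0,b}\,\omega$. Apply Lemma \ref{lem: moments}.
\end{proof}

\section{$p$-adic realization of the elliptic polylogarithm}

It remains to add filtrations and Frobenius structures to the bundles of \S1, and to read Corollary \ref{cor: value} as a statement about extension classes.

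\subsection{Rigid syntomic cohomology}

We use the categories of filtered overconvergent $F$-isocrystals of \cite{Ba1}, relative to $\phi$. An object of $S(U)$ is a coherent module $\mathcal M$ on $E_K$ with the following structures:
\begin{itemize}
\item a connection with at most a logarithmic pole at $0$;
\item a filtration $F^\bullet$ satisfying Griffiths transversality;
\item a horizontal $\phi^*$-semilinear operator $\Phi$ on $\Gamma(U_K,\mathcal M)\otimes_RR^\dagger$ whose linearization is bijective.
\end{itemize}
For $S(E)$, the connection has no pole and the Frobenius isomorphism is defined on all of $E_K$. The category $S(\cO_K)$ consists of filtered $K$-vector spaces with a $\sigma$-semilinear bijection $\Phi$. Extensions are required to be exact on each step of the filtration. The twist $\mathcal M(1)$ has $F^i(\mathcal M(1))=F^{i+1}\mathcal M$ and Frobenius $q^{-1}\Phi$.

As in \cite{BKT}, we identify $H^1_\syn(-,M)$ with $\Ext^1(K(0),M)$ \cite[Theorem 1]{Ba1}. In particular $H^1_\syn(\cO_K,M)=M/(1-\Phi)F^0M$, where the class of an extension is $(1-\Phi)e$ for any lift $e\in F^0$ of $1$. We will use twice that
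\begin{equation}\label{eq: bijective}
	1-\opi^{-n}\sigma\colon K\to K\quad\text{is bijective for } n\ge1.
\end{equation}
This holds because $\sigma$ is $\bK_\frp$-linear of finite order and $\opi$ is not a root of unity.

\subsection{The Logarithm sheaf}

We have $\phi^*\uo=\pi\uo$ and $\phi^*\uo^*=\opi\,\uo^*$, and $F^1H^1_\dR(E_K)=K\uo$. So $\Lambda_N=\prod\Sym^j\sH$ has Frobenius $g\mapsto g^\sigma(X/\pi,Y/\opi)$, and $F^{-m}\Lambda_N$ consists of the elements of degree at most $m$ in $X$.

By definition, $\sLog^1$ is the extension of $K(0)$ by $\sH$ in $S(E)$ whose de Rham class is the identity and whose fiber at $0$ splits, and $\sLog^N=\Sym^N\sLog^1$. A splitting of a fiber of $\sLog^1$ in $S(\cO_K)$ is unique if it exists. Indeed, by \eqref{eq: bijective}, $F^0\sH=KY$ has no non-zero vector fixed by Frobenius. Since $\sigma(z_0)=\pi z_0$, we have $(\phi^*g)(z_0)=\sigma(g(z_0))$ for $g\in R^\dagger$. So evaluation at $z_0$ defines a functor $i_{z_0}^*$ to $S(\cO_K)$.

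\begin{proposition}\label{pro: log}
The object $\sLog^N$ is $\cLog^N$, filtered by the degree in $X$, with Frobenius
\[
	\Phi_\sL(g)=e^{-fY}\,(\phi^*g)(X/\pi,Y/\opi).
\]
The canonical splittings $i_0^*\sLog^N\cong\Lambda_N$ and $i_{z_0}^*\sLog^N\cong\Lambda_N$ are $g\mapsto(e^{uY}g)(0)$ and $g\mapsto e^{c_0Y}g(z_0)$.
\end{proposition}

\begin{proof}
The operator $\Phi_\sL$ is horizontal by \eqref{eq: nu}, and its linearization is an isomorphism outside $E[\frp]$. It sends the generator $e^{-uY}$ of the stalk at $0$ to $e^{-hY}$, where
\[
	h=f+\opi^{-1}[\pi]^*u=F_1(z)+\opi^{-1}(u-F_1)(\pi z).
\]
This function is regular at the non-zero points of $E[\frp]$, and $h-u$ vanishes at $0$. Hence the linearization is an isomorphism everywhere, and the first splitting commutes with Frobenius. The second does so by Lemma \ref{lem: c}, and both preserve the filtration. With \S\ref{ss: log}, this proves the case $N=1$. The general case follows by taking symmetric powers.
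\end{proof}

\subsection{The Polylogarithm sheaf}

The \emph{polylogarithm class} $\pol$ is the compatible system of classes
\[
	\pol^N\in\Ext^1_{S(U)}(\sH,\sLog^N(1))=H^1_\syn(U,\sH^\vee\otimes\sLog^N(1))
\]
whose residues are the natural maps $\sH\to\Lambda_N$. The proof below includes the existence and uniqueness of this system.

\begin{theorem}\label{thm: sheaf}
The class $\pol^N$ is represented by the following object $\sP^N$ of $S(U)$.
\begin{enumerate}
\item The underlying bundle is $\cP^N$, with the connection \eqref{eq: connection}.
\item The filtration is the direct sum of the filtrations of $\sH$ and $\sLog^N(1)$.
\item The Frobenius $\Phi$ is $q^{-1}\Phi_\sL$ on $\sLog^N(1)$, and
\[
	\pi\Phi(e_X)=e_X+\frac{1-e^{-fY}}Y+XD,\qquad \opi\,\Phi(e_Y)=e_Y+YD,
\]
where $D=\sum_{m,n\ge1}D^{(p)}_{m,n}X^{m-1}Y^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The difference $e_X^0-e_X$ does not involve $X$, so the lifts used on $U$ and at $0$ define the same filtration. Transversality holds because $\nabla e_Y$ and $\nabla e_X$ have degree at most $0$ and $1$ in $X$, respectively. The linearization of $\Phi$ is bijective, as it is so on the subobject and on the quotient.

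To see that $\Phi$ is horizontal, extend $\nabla$ and $\Phi_\sL$ to $Y^{-1}R^\dagger[[X,Y]]$ by the same formulas. Since $\Xi$ is defined over $\bK$, equation \eqref{eq: ODE} reads $\Xi\,\omega+\nabla D=q^{-1}\Phi_\sL(\Xi\,\omega)$. Put $e'_X=e_X+Y^{-1}$ and $e'_Y=e_Y$, and note that $\pi q^{-1}\Phi_\sL(Y^{-1})=e^{-fY}/Y$. For $(Z,\alpha)=(X,\pi)$ and $(Y,\opi)$ alike, we then have $\nabla e'_Z=Z\Xi\,\omega$ and $\alpha\Phi(e'_Z)=e'_Z+ZD$. Therefore
\[
	\alpha\nabla\Phi(e'_Z)=Z(\Xi\,\omega+\nabla D)=Zq^{-1}\Phi_\sL(\Xi\,\omega)=\alpha\Phi(\nabla e'_Z).
\]
So the $\sP^N$ form a compatible system of extensions in $S(U)$. They have the required residues by Proposition \ref{pro: residue}. The difference of two such systems has residue zero, and it vanishes by the next lemma.
\end{proof}

\begin{lemma}
Let $N\ge3$. An extension $\sQ$ of $\sH$ by $\sLog^N(1)$ in $S(U)$ with residue zero splits after push-out to level $N-3$.
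\end{lemma}

\begin{proof}
The connection on $\sQ$ has no pole. Locally on $E_K$, choose lifts $X'\in F^{-1}\sQ$ and $Y'\in F^0\sQ$ of $X$ and $Y$. The lift $Y'$ is unique, since $F^1\cLog^N=0$. By transversality, $\nabla X'=(a+Xb)\omega$ with $a,b\in F^0\cLog^N$. Replacing $X'$ by $X'-b$, we may assume that $\nabla X'$ does not involve $X$. This determines $X'$ up to a section killed by $X$, that is, up to terms of degree $N$.

Hence $X'$ and $Y'$ are global sections at level $N-1$. By Lemma \ref{lem: vanish}(i), applied to $\nabla X'/\omega$ and $\nabla Y'/\omega$, they are horizontal at level $N-2$. Then $\pi\Phi(X')-X'$ and $\opi\,\Phi(Y')-Y'$ are horizontal elements of $R^\dagger\otimes\Lambda_{N-2}$. By Lemma \ref{lem: vanish}(ii) they vanish at level $N-3$, where $X'$ and $Y'$ therefore give a splitting.
\end{proof}

\subsection{Specialization in syntomic cohomology}

We finally pull back to $z_0$. Let $M=\sH^\vee\otimes\Lambda_N(1)$, which we identify with $\sH^\vee\otimes i_{z_0}^*\sLog^N(1)$ by Proposition \ref{pro: log}. The subspace $F^0M$ has basis $\uo\otimes Y^n$ for $0\le n\le N$, and $\Phi(\uo\otimes Y^n)=\opi^{-n-1}\uo\otimes Y^n$. By \eqref{eq: bijective}, $(1-\Phi)F^0M=F^0M$, so that
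\begin{equation}\label{eq: H1}
	H^1_\syn(\cO_K,M)=(\sH^\vee\otimes\Lambda_N)\Big/\bigoplus_{n=0}^NK\,\uo\otimes Y^n.
\end{equation}

\begin{theorem}\label{thm: main}
Let $z_0\in E(K)$ be a non-zero torsion point whose annihilator is prime to $\frp$. Under \eqref{eq: H1}, the class $i_{z_0}^*\pol^N$ is
\begin{multline*}
	-\sum_{\substack{m\ge1,\ k\ge0\\ m+k\le N}}(-1)^m\frac{e^{(p)}_{-m,k+1}(z_0)}{\Omega_\frp^{\,k-m}}\,\uo\otimes X^mY^k\\
	-\sum_{\substack{m\ge0,\ k\ge1\\ m+k\le N}}(-1)^{m+1}\frac{e^{(p)}_{-m-1,k}(z_0)}{\Omega_\frp^{\,k-m-2}}\,\uo^*\otimes X^mY^k.
\end{multline*}
\end{theorem}

\begin{proof}
The element $e=\uo\otimes e_X+\uo^*\otimes e_Y$ lies in $F^0$ and lifts the identity of $\sH$. By Theorem \ref{thm: sheaf} and Proposition \ref{pro: log}, the image of $(1-\Phi)e$ in $M$ is
\[
	-\uo\otimes e^{c_0Y}\,\frac{1-e^{-f(z_0)Y}}Y-(\uo\otimes X+\uo^*\otimes Y)\,e^{c_0Y}D(z_0).
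\]
The first term lies in $F^0M$, and the second is given by Corollary \ref{cor: value}.
\end{proof}

\begin{remark}\label{rem: sign}
The coefficient of $X^{m-1}Y^{b-1}$ in Corollary \ref{cor: value} is $(-\Omega_\frp)^m\int_{\cO_\frp^\times}\xi^{-m}d\mu_{z_0,b}$. This is the number $\wh E^{(p)}_{z_0,m,b}(0)$ of \cite[Definition 3.8]{BKT}, so our result agrees with the Frobenius computed in \cite[Proposition 4.21]{BKT}. In the version we quote, the display after that definition rewrites this number as $\Omega_\frp^{m-b+1}e^{(p)}_{-m,b}(z_0)$, omitting $(-1)^m$. This is why the factors $(-1)^m$ and $(-1)^{m+1}$ above are missing from Theorem 4.23 of that version.
\end{remark}

\end{document}
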